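# A short elementary proof of the height and fill-up asymptotics of random PATRICIA tries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota, Magner and Szpankowski found two-term expansions for the height and the fill-up level of a PATRICIA trie built from $n$ biased random strings, or equivalently for the asymmetric Rényi problem. We prove their theorem, in both the biased and the unbiased case, using only union bounds, independence and Chebyshev's inequality. The proof also reduces all four error terms to $O(1)$. A supplement shows that in the biased case the height is concentrated on two explicit values.

## 1. Introduction

Fix $p\in[1/2,1)$ and put $q=1-p$. Let $X_1,X_2,\dots$ be independent infinite binary strings whose bits are independent and equal to $1$ with probability $p$. Given $X_1,\dots,X_n$, call a finite word $w$ *occupied* if it is a prefix of one of these strings. Say that $w$ *branches* if both $w0$ and $w1$ are occupied.

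The branching words are the internal nodes of the PATRICIA trie, and the *depth* of $X_i$ is the number of its branching prefixes. The *height* $H_n$ is the largest depth. The *fill-up level* $F_n$ is the smallest depth minus one.

In the Rényi process of [4], each class of at least two labels is split by tossing a $p$-coin for every label, and the tosses are repeated until the split is nontrivial. If $X_i$ supplies the tosses of label $i$, the tree of classes is exactly the PATRICIA trie [4, 10]. All results below therefore apply to that process.

### Previous results

Pittel [8] proved $H_n\sim\log_{1/p}n$. For $p=1/2$, Pittel and Rubin [10] found the second term of $H_n$, and Devroye [2] gave probabilistic proofs of the two-term expansions of $H_n$ and $F_n$. Also for $p=1/2$, Knessl and Szpankowski [6] derived finer results on $H_n$ by non-rigorous asymptotic methods. Two-point concentration of the height is proved in [3] for the related unbiased digital search trees. The fill-up level of ordinary tries is studied in [7, 9].

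For general $p$, the best result I know is the main theorem of Drmota, Magner and Szpankowski [4, Theorem 1]. It states that with high probability (whp)

$$
H_n=\begin{cases}\log_{1/p}n+\frac12\log_{p/q}\ln n+o(\ln\ln n),&p>q,\\ \log_2n+\sqrt{2\log_2n}+o(\sqrt{\ln n}),&p=q,\end{cases}
$$

$$
F_n=\begin{cases}\log_{1/q}n-\log_{1/q}\ln\ln n+o(\ln\ln\ln n),&p>q,\\ \log_2n-\log_2\ln n+o(\ln\ln n),&p=q.\end{cases}
$$

The proof is sketched in [4]. For $p>q$, the long version [5] gives a complete proof for $H_n$ and a roadmap for $F_n$. It estimates the mean and variance of the number of leaves at each level. This requires Poisson and Mellin transforms, earlier asymptotics for the profile, analytic depoissonization and a delicate series identity. I know of no other proof in the biased case.

### What is new

We give a short self-contained proof of the following stronger statement.

**Theorem 1.** *With high probability,*

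$$
H_n=\begin{cases}\log_{1/p}n+\frac12\log_{p/q}\ln n-\frac12\log_{p/q}\ln\ln n+O(1),&p>q,\\ \log_2n+\sqrt{2\log_2n}+O(1),&p=q,\end{cases}
$$

$$
F_n=\begin{cases}\log_{1/q}n-\log_{1/q}\ln\ln n+O(1),&p>q,\\ \log_2n-\log_2\ln n+O(1),&p=q.\end{cases}
$$

*That is, there is a constant $C(p)$ such that the errors are at most $C(p)$ in absolute value with probability tending to $1$.*

Theorem 1 implies all four assertions of [4, Theorem 1]. Its whole proof is in Sections 2–4. It uses no profile, recurrence, transform or result from the cited papers. The same lemmas handle $p>q$ and $p=q$, and only the choice of parameters differs.

Section 5 is not needed for Theorem 1. It keeps track of constants to prove two-point concentration of $H_n$ for $p>q$. To my knowledge, this result and the third term of $H_n$ above are new.

Some ingredients are familiar. Direct probabilistic arguments for $p=1/2$ appear in [2]. The observation that a deep leaf forces many strings to share a prefix is standard (see, for example, [1]). The lower bound on $F_n$ by comparison with ordinary tries is noted in [4]. The main simplification lies in the two height bounds:

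- For the upper bound, we count only a few strings that split off near the end of a long path.
- For the lower bound, we try to extend many short paths independently by a run of ones.

### Notation

Put

$$
\lg=\log_{1/p},\qquad L=\lg n,\qquad \rho=p/q,\qquad c=\lg\rho ,
$$

so that $q=p^{1+c}$. When $p>q$, also put

$$
a=\log_\rho\frac{L}{\ln L}.
$$

The claim for the height in that case reads $H_n=L+a/2+O(1)$.

The *mass* of a word $w$ with $i$ ones and $j$ zeros is $\pi(w)=p^iq^j$. It is the probability that a given string begins with $w$. Throughout, $n$ is large and implied constants depend only on $p$.

## 2. The height: upper bound

**Lemma 1.** *For integers $2\le m\le k$,*

$$
\Pr[H_n\ge k]\le\big(np^{\,k-(m+1)/2}\big)^m\,(1+\rho^{-m})^k .
$$

*Proof.* Suppose that one of the strings, $Y_1$, has depth at least $k$. Let $v_0,\dots,v_{k-1}$ be its first $k$ branching prefixes, so that $|v_i|\ge i$. For $j=2,\dots,m$, choose a string $Y_j$ that splits off from $Y_1$ at $v_{k-j+1}$. These $m$ strings are distinct, and

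$$
Y_1,\dots,Y_j\ \text{ agree in their first }k-j+1\text{ bits}\qquad(2\le j\le m). \tag{1}
$$

At a given position, $j$ given strings agree with probability $\sigma_j=p^j+q^j\le p^{j-1}$. Different positions are independent. So a given $m$-tuple of distinct strings satisfies (1) with probability

$$
\sigma_m^{\,k-m}\prod_{j=2}^m\sigma_j\;\le\; p^{m(k-m)}(1+\rho^{-m})^k\,p^{m(m-1)/2}.
$$

There are at most $n^m$ such tuples. ∎

Taking logarithms gives

$$
\frac1m\lg\Pr[H_n\ge k]\le L-k+\frac{m+1}2+\frac km\lg(1+\rho^{-m}). \tag{2}
$$

**Case $p=q$.** Take $m=\lceil\sqrt{2L}\,\rceil$ and $k=\lceil L+\sqrt{2L}+4\rceil$. Then $(m+1)/2\le\sqrt{L/2}+1$, and the last term of (2) is $k/m\le\sqrt{L/2}+2$.

**Case $p>q$.** Take $m=\lceil a\rceil$ and $k=\lceil L+a/2+c+3\rceil$. Then $(m+1)/2\le a/2+1$. Since $k\rho^{-a}\sim\ln L\sim a\ln\rho$, the last term of (2) is at most

$$
\frac{k\rho^{-a}}{a\ln(1/p)}=c+o(1).
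$$

In both cases the right side of (2) is at most $-1$. Hence $\Pr[H_n\ge k]\le p^m\to0$, which is the upper bound on $H_n$ in Theorem 1.

## 3. The height: lower bound

Forcing a path to keep branching for $u$ levels beyond the point where its mass is $1/n$ has probability about $p^{u^2/2}$. With $M$ independent attempts we can therefore gain about $\sqrt{2\lg M}$ levels. The next lemma makes this precise.

**Lemma 2.** *Fix $\varepsilon>0$. Let $W$ be a set of $M$ words of length $\ell$, each satisfying $n\pi(w)=p^{-s}\ge\ln^2n$. Here $\ell$, $s$ and $M$ depend on $n$, and $M\to\infty$. Put $u=\sqrt{2\lg M}$. Then whp*

$$
H_n\ge k:=\big\lfloor \ell+s+u-c-\tfrac32-2\varepsilon\big\rfloor .
$$

*Proof.* Let $N$ be a Poisson variable with mean $p^\varepsilon n$, independent of the strings. Then $N\le n$ whp, and adding strings cannot decrease the height. We may therefore work with $X_1,\dots,X_N$. The number of these strings with prefix $v$ is Poisson with mean $p^\varepsilon n\pi(v)$. These numbers are independent for any family of words none of which is a prefix of another.

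*Step 1: whp every proper prefix of every $w\in W$ branches.* Since $\pi(w)\ge1/n$, we have $M\le n$ and $\ell\le L$. So there are at most $nL$ such prefixes. Both children of each prefix have mass at least $q(\ln^2n)/n$. The probability that one of these children is unoccupied is at most $2nL\exp(-p^\varepsilon q\ln^2n)\to0$.

*Step 2: whp some $w\in W$ can be extended.* Note that $k\ge \ell$ for large $n$. Let $A_w$ be the event that all the words

$$
w0,\quad w10,\quad w110,\quad\dots,\quad w1^{k-\ell}0
$$

are occupied. If $A_w$ and the event of Step 1 both hold, then $w1^{k-\ell}$ is occupied and all its $k$ proper prefixes branch, so the height is at least $k$. The events $A_w$, $w\in W$, are independent and equally likely. It therefore suffices to prove $M\Pr[A_w]\to\infty$.

Put $t=u-\varepsilon-\frac12$. The expected number of strings with prefix $w1^{k-\ell-i}0$ is

$$
p^{\,\varepsilon-s+(k-\ell-i)+1+c}\ge p^{\,t-i}.
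$$

For real $y$, write $y_+=\max(y,0)$. The inequality $1-e^{-z}\ge z/(1+z)$ gives

$$
1-e^{-p^y}\ge\frac{p^{y_+}}{1+p^{|y|}} .
$$

Hence

$$
\Pr[A_w]\ge\prod_{i\ge0}\frac{p^{(t-i)_+}}{1+p^{|t-i|}}\ge e^{-2/q}\,p^{(t+1/2)^2/2}.
$$

The last step uses $\sum_{i\ge0} p^{|t-i|}\le2/q$, and the fact that for every $J$,

$$
\sum_{i=0}^{J-1}(t-i)=J\big(t+\tfrac12\big)-\tfrac12J^2\le\tfrac12\big(t+\tfrac12\big)^2.
$$

Since $M=p^{-u^2/2}$ and $u\to\infty$, we get $M\Pr[A_w]\ge e^{-2/q}p^{-\varepsilon u+\varepsilon^2/2}\to\infty$. ∎

With $\varepsilon=1$, the lemma gives $H_n\ge\ell+s+u-O(1)$ whp. It remains to choose $W$.

**Case $p=q$.** Take all words of length $\ell=\lfloor L-2\lg\ln n\rfloor$. Then $\ell+s=L$ and $u=\sqrt{2\ell}=\sqrt{2L}-o(1)$. Thus $H_n\ge L+\sqrt{2L}-O(1)$ whp.

**Case $p>q$.** Take all words of length $\ell$ with exactly $r$ zeros, where

$$
r=\Big\lceil \frac a{2c}\Big\rceil,\qquad \ell=\lfloor L-cr-2\lg\ln n\rfloor . \tag{3}
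$$

Each has mass $p^{\ell+cr}\ge(\ln^2n)/n$, and

$$
\ell+s=L-cr=L-a/2+O(1).
$$

Moreover $M=\binom\ell r\ge(\ell/r)^r$, and $\ell/r$ has order $L/\ln L=\rho^a$. Therefore

$$
u^2\ge2cr\log_\rho(\ell/r)\ge a\,(a-O(1)),
$$

so $u\ge a-O(1)$. Thus $H_n\ge L+a/2-O(1)$ whp.

This proves Theorem 1 for $H_n$.

## 4. The fill-up level

For a level $k$, put $\lambda=nq^k$. A word of length $k$ with $j$ ones has $n\pi(w)=\lambda\rho^j$.

Every level chosen below has $\lambda=\Theta(\ln n)$ if $p=q$, and $\lambda=\Theta(\ln\ln n)$ if $p>q$. Since $k=\log_{1/q}(n/\lambda)$, each of these levels is within $O(1)$ of the value claimed for $F_n$.

### Lower bound

If all words of length $k$ are occupied, then all shorter words branch, so $F_n+1\ge k$. A union bound and the inequality $\rho^j\ge1+j(\rho-1)$ give

$$
\Pr[F_n+1<k]\le\sum_{j=0}^k\binom kje^{-\lambda\rho^j}\le e^{-\lambda}\big(1+e^{-\lambda(\rho-1)}\big)^k .
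$$

**Case $p=q$.** Take the largest $k$ with $\lambda\ge2\ln n$. The bound is at most $2^k/n^2\le1/n$.

**Case $p>q$.** Take the largest $k$ with $\lambda(\rho-1)\ge\ln\ln n$. The bound is at most $e^{-\lambda}(1+1/\ln n)^k=O(e^{-\lambda})\to0$.

### Upper bound

If a word of length $k$ is a prefix of exactly one string, then that string has depth at most $k$, so $F_n<k$.

Take $M$ words of length $k$ with a common mass $\mu=O((\ln n)/n)$. Let $Z$ count those that are a prefix of exactly one string. Then

$$
\mathbb EZ=Mn\mu(1-\mu)^{n-1}\sim Mn\mu\,e^{-n\mu}.
$$

Since $1-2\mu\le(1-\mu)^2$,

$$
\mathbb E[Z(Z-1)]\le(Mn\mu)^2(1-2\mu)^{n-2}\le(1-\mu)^{-2}(\mathbb EZ)^2 .
$$

Chebyshev's inequality gives $\Pr[Z=0]\le1/\mathbb EZ+o(1)$. So it suffices to make $\mathbb EZ\to\infty$.

**Case $p=q$.** Take the smallest $k$ with $\lambda\le\frac12\ln n$, and all $2^k$ words. Then $\mathbb EZ\sim ne^{-\lambda}\ge\sqrt n$.

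**Case $p>q$.** Take the smallest $k$ with $\lambda\rho\le\ln\ln n$, and the $k$ words with a single one. Then

$$
\mathbb EZ\sim k\lambda\rho\,e^{-\lambda\rho}\ge\frac{k}{\ln n}\,\lambda\rho\to\infty .
$$

This completes the proof of Theorem 1. ∎

## 5. Supplement: two-point concentration of the height

**Theorem 2.** *Let $p>q$, and put*

$$
b=\log_\rho\frac{2ecL}{\log_\rho L},\qquad h_n=L+\frac b2-c-\frac32 .
$$

*For every fixed $\delta>0$, whp $\lfloor h_n-\delta\rfloor\le H_n\le\lfloor h_n+\delta\rfloor$.*

For $\delta<1/2$, this leaves at most two consecutive values.

*Proof of the lower bound.* Use the words chosen in (3). Since $r\to\infty$ and $r=o(\ell)$, Stirling's formula gives

$$
M^{1/r}\sim e\ell/r\sim\rho^b,\qquad\text{so}\qquad u^2=2cr\,(b+o(1)).
$$

The two factors $2cr$ and $b+o(1)$ tend to infinity and differ by $O(1)$. Their geometric and arithmetic means therefore differ by $o(1)$, which gives $u=cr+b/2+o(1)$. Hence $\ell+s+u=L+b/2+o(1)$. Now apply Lemma 2 with $\varepsilon=\delta/3$.

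*Proof of the upper bound.* We refine the count in Lemma 1 and extend it to non-integer $m$. Put

$$
k=\lfloor h_n+\delta\rfloor+1,\qquad x=b-\frac1{\ln\rho},\qquad d=\lceil x\rceil .
$$

For a word $w$ of length $k-d$, let $E_w$ be the event that some string with prefix $w$ has depth at least $k$.

Let $m\in\{\lfloor x\rfloor,\lceil x\rceil\}$. On $E_w$, choose $Y_1,\dots,Y_m$ as in Lemma 1, with $Y_1$ beginning with $w$. These strings all begin with $w$ and agree in the next $d-m+1$ bits. After that, for $j=m,\dots,2$ in turn, the first disagreement among $Y_1,\dots,Y_j$ separates $Y_j$ from the others. For a given tuple, this has probability

$$
\pi(w)^m\,\sigma_m^{\,d-m+1}\prod_{j=2}^m\frac{p^{j-1}q+q^{j-1}p}{1-\sigma_j}.
$$

We have $\sigma_m\le2p^m$ and $d-m+1\le2$. The $j$th factor of the product equals $qp^{j-1}(1+\rho^{2-j})/(1-\sigma_j)$, and $\prod_{j\ge2}(1+\rho^{2-j})/(1-\sigma_j)$ converges. Summing over tuples gives

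$$
\lg\Pr[E_w]\le m\lg\big(n\pi(w)\,q\,p^{\,d+1/2}\big)+\frac{m^2}2+O(1), \tag{4}
$$

uniformly in $w$.

Average (4) over $m=\lfloor x\rfloor$ and $m=\lceil x\rceil$, with weights that give mean $x$. The mean of $m^2$ is at most $x^2+1/4$, so (4) also holds with $x$ in place of $m$. Since $\sum_w\pi(w)^x=(p^x+q^x)^{k-d}$, summing over $w$ yields

$$
\Pr[H_n\ge k]\le O(1)\,\big(nq\,p^{\,k-(x-1)/2}\big)^x\exp(k\rho^{-x}).
$$

By the choice of $x$, we have $k\rho^{-x}\sim x/(2c)$. Therefore

$$
\frac1x\lg\Pr[H_n\ge k]\le L-1-c-k+\frac{x-1}2+\frac1{2\ln\rho}+o(1)=h_n-k+o(1).
$$

As $h_n-k<-\delta$ and $x\to\infty$, the probability tends to $0$. ∎
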